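\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\d{\,\mathrm d}
\def\cH{\mathcal H}
\def\cG{\mathcal G}
\def\cS{\mathcal S}
\def\cY{\mathcal Y}
\def\cE{\mathcal E}
\def\cQ{\mathcal Q}
\def\sE{\mathscr E}
\def\sA{\mathscr A}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Knudsen layers without angular cutoff]{Knudsen boundary layer equations with incoming boundary condition: removal of the angular cutoff and the optimal decay exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the steady nonlinear Boltzmann equation in a half-space, with incoming data near a Maxwellian, without Grad's angular cutoff. All kernels with $-3<\gamma\le1$ and $0<s<1$ and all far-field Mach numbers are allowed. Cutoff kernels are included as the case $s=0$. The data must satisfy $0$, $1$, $4$ or $5$ solvability conditions. The layer is then unique and nonnegative, and it converges to the far field like $\exp\{-cx^\kappa-c|v|^2\}$, where $\kappa=\min\{1,\frac2{3-\gamma-2s}\}$. We prove that this exponent is optimal, with or without cutoff.
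\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{The description of the problem}
Near an evaporating or condensing surface, a rarefied gas is described by a steady solution of the Boltzmann equation in a half-space. We translate and rescale the variables so that the far Maxwellian becomes $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. The normal velocity is then $p=p(v)=v_3+\mathfrak u$, and the Mach number is $\mathcal M^\infty=\mathfrak u/\sqrt{5/3}\in\R$. The problem reads
\begin{equation}\label{NL}
p\,\partial_xF=\mathcal B(F,F)+H\quad(x>0,\ v\in\R^3),\qquad F(0,v)|_{p>0}=F_b,\qquad \lim_{x\to\infty}F=\mu .
\end{equation}
Here
\[
\mathcal B(G,F)=\iint_{\R^3\times\mathbb S^2}B\,(G'_*F'-G_*F)\d\sigma\d v_*,\qquad v',v'_*=\tfrac{v+v_*}2\pm\tfrac{|v-v_*|}2\sigma .
\]
The kernel is $B=|v-v_*|^\gamma b(\cos\theta)$, with $-3<\gamma\le1$ and $\cos\theta=\sigma\cdot\frac{v-v_*}{|v-v_*|}$. After the usual symmetrization, $b$ is supported in $0<\theta\le\pi/2$. We assume that on this interval
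\begin{equation}\label{b}
\text{either}\quad b\sim\theta^{-2-2s}\ \text{ with }0<s<1,\qquad\text{or}\quad 0<b\lesssim1\ \text{ and }s=0 .
\end{equation}
The second case is Grad's cutoff. The first contains all inverse power forces $r^{-k}$, $k>2$, for which $\gamma=\frac{k-5}{k-1}$ and $s=\frac1{k-1}$.

Put $F=\mu+\sqrt\mu f$, $F_b=\mu+\sqrt\mu f_b$ and $H=\sqrt\mu S$, and extend $f_b$ by zero to $\{p<0\}$. Define
\[
\Gamma_m(g,f)=\iint B\,m_*(g'_*f'-g_*f)\d\sigma\d v_*,\qquad \Gamma=\Gamma_{\sqrt\mu},\qquad Lf=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu).
\]
The linear Knudsen layer problem is
\begin{equation}\tag{KL}\label{KL}
p\,\partial_xf+Lf=S,\qquad f(0,v)|_{p>0}=f_b,\qquad\lim_{x\to\infty}f=0 .
\end{equation}
Problem \eqref{NL} is \eqref{KL} with $S$ replaced by $S+\Gamma(f,f)$.

\subsection{The far-field condition}
Let $(\cdot,\cdot)$ be the inner product of $L^2(\R^3)$ and $P$ the orthogonal projection onto $\operatorname{Null}L=\sqrt\mu\operatorname{span}\{1,v,|v|^2\}$. This space has an orthonormal basis $\psi_0,\dots,\psi_4$ with $(p\psi_i,\psi_j)=\lambda_j\delta_{ij}$, where the $\lambda_j$ are $\mathfrak u,\mathfrak u,\mathfrak u,\mathfrak u\pm\sqrt{5/3}$; see \cite{CGS}. Let $I^+=\{j:\lambda_j>0\}$ and $I^0=\{j:\lambda_j=0\}$. The condition at infinity overdetermines the problem, and the number of solvability conditions will be $n^+=\#(I^+\cup I^0)$:
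\begin{center}
\begin{tabular}{c|cccc}
Mach number&$\mathcal M^\infty<-1$&$-1\le\mathcal M^\infty<0$&$0\le\mathcal M^\infty<1$&$1\le\mathcal M^\infty$\\\hline
$n^+$&$0$&$1$&$4$&$5$
\end{tabular}
\end{center}

\subsection{Toolbox}
\subsubsection{Notations}
We write $\jb v=(1+|v|^2)^{1/2}$ and $B_R=\{|v|<R\}$, and set
\[
\lambda=\gamma+2s,\quad \nu=\jb v^\lambda,\quad \kappa=\min\Big\{1,\frac2{3-\lambda}\Big\},\quad w=e^{q|v|^2},\quad \omega=e^{c(1+x)^\kappa}.
\]
Throughout, $q\in(0,q_0]$ and $c\in(0,c_0]$ are fixed. The small constant $q_0\le\frac18$ depends on $B$ and $\mathfrak u$, and $c_0$ depends also on $q$. Single bars denote norms in $v$, and double bars denote norms in $(x,v)$.

\subsubsection{Function spaces}
Let $|f|_\nu^2=\int\nu f^2\d v$ and $\cH=L^2(|p|\d v)$. For $s=0$ put $D=L^2(\nu\d v)$. For $s>0$ let $D$ be the space of Gressman and Strain \cite{GS}, with norm
\[
|f|_D^2=|f|_\nu^2+\iint_{d(v,v')\le1}(\jb v\jb{v'})^{\frac{\lambda+1}2}\frac{(f(v')-f(v))^2}{d(v,v')^{3+2s}}\d v\d v',
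\]
where $d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$. The dual space is $D'$, with pairing $\langle\cdot,\cdot\rangle$. The norms of $L^2(\R_+;D)$ and $L^2(\R_+;D')$ are written $\|\cdot\|_D$ and $\|\cdot\|_{D'}$. Define the spaces $W$ and $\cY$ by
\[
\|f\|_W^2=\|f\|_D^2+\|p\,\partial_xf\|_{D'}^2,\qquad \|S\|_\cY=\|\jb x^3S\|_{D'} .
\]
Elements of $W$ are continuous in $x$ with values in $\cH$, and tend to zero at infinity (Lemma \ref{trace}). A \emph{solution} is an element of $W$, bounded in the nonlinear case, that satisfies the equation in $L^2(\R_+;D')$ and the boundary condition in $\cH$.

\subsubsection{Energy functionals}
Fix any $\beta\in(0,\frac12)$ if $s>0$, and let $\beta=0$ if $s=0$. Set
\begin{gather*}
\sE(f)=\|wf\|_W+\|\omega f\|_W+\|(w+\omega)f\|_\infty,\\
\sA(S)=\|wS\|_{D'}+\|\omega^2S\|_{D'}+\|(w+\omega)\nu^{-1}S\|_\infty,\qquad
[f_b,S]=|wf_b|_\infty+|f_b|_{H^\beta}+\sA(S).
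\end{gather*}
Note that $\sA(S)\lesssim\|w^2\omega^3S\|_\infty$, and that
\begin{equation}\label{decay}
|f(x,v)|\le\sE(f)\exp\{-\tfrac c2x^\kappa-\tfrac q2|v|^2\}.
\end{equation}

\subsection{Main results}
The three theorems hold for every kernel satisfying \eqref{b} and every $\mathcal M^\infty\in\R$.

\subsubsection{The linear problem}
\begin{theorem}\label{T1}
There is a bounded linear map $\Psi:\cH\times\cY\to\R^{n^+}$, with $\Psi(\cdot,0)$ onto, such that \eqref{KL} has a solution if and only if $\Psi(f_b,S)=0$. The solution is unique, and
$\sE(f)\le C\big(|wf_b|_\infty+\sA(S)\big)$.
\end{theorem}

\subsubsection{The nonlinear problem}
Fix $R_0>0$ and consider the sign condition
\begin{equation}\tag{P}\label{P}
F_b\ge0,\qquad H\ge0\ \text{ for }|v|\ge R_0 .
\end{equation}
It holds in the physical case $F_b\ge0$, $H=0$. Let $\mathscr D_\eps$ be the set of data with $[f_b,S]\le\eps$ which, if $s>0$, satisfy \eqref{P}. For fixed $S$ this is a convex set of boundary data. We call a map on such a set $C^1$ if it has first-order Taylor expansions with uniformly bounded differentials and with a uniform remainder $O([\tilde f_b-f_b,0]^{1+\eta})$, for some $\eta>0$.

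\begin{theorem}\label{T2}
There are $\eps_0,\eps_1,C>0$ and a map $\Psi_{\rm nl}:\mathscr D_{\eps_0}\to\R^{n^+}$ with the following properties.
\begin{enumerate}
\item Let $(f_b,S)\in\mathscr D_{\eps_0}$. Problem \eqref{NL} has a solution with $\|(w+\omega)f\|_\infty\le\eps_1$, and with $F\ge0$ if $s>0$, if and only if $\Psi_{\rm nl}(f_b,S)=0$. This solution is unique and satisfies
\[
\sE(f)\le C[f_b,S].
\]
In particular it decays as in \eqref{decay}. Under \eqref{P}, $F\ge0$ also when $s=0$.
\item There are $e_1,\dots,e_{n^+}\in C_c^\infty(\{p>0\})$ such that, for each $(f_b,S)\in\mathscr D_{\eps_0/C}$, exactly one $t\in\R^{n^+}$ satisfies $(f_b+t\cdot e,S)\in\mathscr D_{\eps_0}$ and $\Psi_{\rm nl}(f_b+t\cdot e,S)=0$. Moreover $|t|\le C[f_b,S]$, and $t$ is a $C^1$ function of $f_b$.
\end{enumerate}
\end{theorem}

In the sense of (2), the admissible boundary data form a $C^1$ manifold of codimension $n^+$.

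\subsubsection{Optimality of the decay}
\begin{theorem}\label{T3}
\begin{enumerate}
\item Let $F\ge0$ be a solution given by Theorem \ref{T2} with $H=0$. Suppose that $F_b\ge ae^{-|v|^2/(2T_w)}$ for $p>0$ and large $|v|$, where $a>0$ and $T_w>1$. Then
\[
|F(x)-\mu|_{L^1}\ge\exp\{-Cx^{2/(3-\lambda)}\}\qquad\text{for all large }x .
\]
Such solutions exist, with arbitrarily small data.
\item Every nonzero solution of \eqref{KL} with $S=0$ satisfies $|f(x)|_\cH\ge C^{-1}e^{-Cx}$.
\end{enumerate}
Consequently the exponent $\kappa$ in Theorem \ref{T2} cannot be increased.
\end{theorem}

\begin{remark}
For the force $r^{-k}$, the layers in (1) satisfy $-\log|F(x)-\mu|_{L^1}\sim x^{(k-1)/k}$. With Grad's cutoff the exponent is $\frac{k-1}{k+1}$ instead. So the cutoff changes the tail of the layer. For Maxwell molecules the two exponents are $\frac45$ and $\frac23$.
\end{remark}

\begin{remark}
The closest earlier result is that of Jiang, Luo, Wu and Yang \cite{JLWY}, who treat $s=0$ and obtain the upper bound with exponent $\frac2{3-\gamma}$. The main new content here is the case $0<s<1$ and the lower bound. For $s=0$ we also prove positivity. We do not need their assumption $S\perp\operatorname{Null}L$, nor a separate assumption at $\mathcal M^\infty=0,\pm1$, although our norm $\sA$ asks the source to decay like $\omega^{-2}$ rather than $\omega^{-1}$.
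\end{remark}

\begin{remark}
We do not determine the best constant $c$, and the data are small. For $s>0$, Theorem \ref{T2} uses \eqref{P} and an arbitrarily small amount of regularity, $f_b\in H^\beta$. This allows jump discontinuities, but we do not know whether bounded data would suffice.
\end{remark}

\subsection{Methodology and novelties}
The cutoff theory integrates along characteristics and treats $\Gamma(f,f)$ as a bounded source. Neither is possible when $s>0$.

{\bf (I) Damping and weights.} Artificial damping goes back to \cite{UYY,Golse}. We damp all the fluxes, as Li, Lu and Sun \cite{LLS} do, but with compactly supported profiles, which preserves positivity. The weights $w$ and $\omega$ are estimated one after the other, by a splitting in the spirit of \cite{CLY,SG}.

{\bf (II) Pointwise bounds.} We freeze the first argument of $\Gamma$ and use De Giorgi's method, as was done for evolution problems in \cite{AMSY,Deng,OS}. In one space dimension a multiplier replaces velocity averaging. The frozen coefficient is truncated to keep it nonnegative, a device of Arkeryd and Nouri \cite{AN}.

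{\bf (III) Differences of solutions.} This is the main difficulty. The difference $\delta$ of two solutions produces the term $\Gamma(\delta,f)$. The energy controls $\sup_x|\delta|_\cH$, which just fails to control velocity averages of $\delta$, and $|v-v_*|^\gamma$ may be very singular. We show that the dissipation of $f$ cannot concentrate in $x$, by Widman's hole filling \cite{Widman}, or in $v$, by a Caccioppoli inequality. Collisions with $|v-v_*|\sim\rho$ then contribute almost $\rho^{\gamma+3}$, which is summable for every $\gamma>-3$.

{\bf (IV) Lower bound.} We follow the particles faster than a slowly decreasing threshold, using a convex test function.

\subsection{Historical remarks}
For hard spheres, the linear problem was solved by Bardos, Caflisch and Nicolaenko \cite{BCN} at $\mathcal M^\infty=0$, and by Coron, Golse and Sulem \cite{CGS} at all Mach numbers. Ukai, Yang and Yu \cite{UYY} solved the nonlinear problem for $\mathcal M^\infty\ne0,\pm1$, and Golse \cite{Golse} treated the remaining values. The transitions between regimes are studied in \cite{LY,BG}. Cutoff hard and soft potentials were considered in \cite{GP,CLY,WYY,Yang}, and \cite{JLWY} obtained stretched exponential decay for all of them at all Mach numbers. A recent account of half-space problems is given in \cite{CCD}.

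Without cutoff, time-dependent inflow problems in bounded domains are studied in \cite{Deng,OS}. Takata and Hattori \cite{TH} studied the boundary behavior numerically for a Lorentz-gas model. We know of no earlier existence theorem for \eqref{NL} without cutoff, and of no earlier matching lower bound for the stretched exponential decay.

\subsection{Organization of the paper}
Section 2 collects preliminaries and Section 3 treats the damped problem. Sections 4, 5 and 6 prove the three theorems. Section 7 proves the collision estimates stated in Section 2.

\section{Preliminaries}

\subsection{The space $D$ and the weights}
Let $s>0$ and $|z|_v=|z|+|z\cdot v|$. For bounded $|z|$ we have $d(v,v+z)\sim|z|_v$ and $|\cdot|_{v+z}\sim|\cdot|_v$. Hence there are points $v_k$, affine maps $A_k$ with $|A_ky-v_k|_{v_k}\sim|y|$, and a partition of unity $\{\varphi_k\}$ with two properties. The functions $\varphi_k\circ A_k$ are bounded in $C_c^\infty(B_1)$, and the sets $A_kB_R$ have bounded overlap for each $R$. Since $|\det A_k|\sim\jb{v_k}^{-1}$,
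\begin{equation}\label{charts}
|f|_D^2\sim\sum_k\jb{v_k}^{\lambda-1}|(\varphi_kf)\circ A_k|_{H^s}^2 .
\end{equation}
Thus $C_c^\infty$ is dense in $D$. Bounded $d$-Lipschitz functions, such as $w^{-1}$, are multipliers on $D$ and $D'$, and truncations act boundedly on $D$. These facts are obvious for $s=0$.

For dyadic $\rho\le1$, let $\cQ_\rho$ be the grid of cubes $Q$ of side $\rho$, with centers $v_Q$. Let $\chi_Q$ be a rescaled copy of a fixed bump function, equal to $1$ within distance $2\rho$ of $Q$. Put $p_Q=\sup_{\operatorname{supp}\chi_Q}|p|\ge\rho$. For functions supported near $v_Q$, the norms of $D$ and $D'$ are equivalent to those of $H^s$ and $H^{-s}$, up to factors $\jb{v_Q}^C$. Rescaling the inequality $\sum_{Q\in\cQ_1}|\chi_Qh|^2_{H^{\pm s}}\lesssim|h|_{H^{\pm s}}^2$ therefore gives
\begin{equation}\label{loc}
\sum_{Q\in\cQ_\rho}\jb{v_Q}^{-C}|\chi_Qh|_X^2\lesssim\rho^{-2s}|h|_X^2,\qquad X=D\text{ or }D'.
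\end{equation}

For $M\ge1$ let $\omega_M=\min(\omega,M)$. If $c\le q/2$, then
\begin{equation}\label{wt}
|p|\,\omega_M'\le C_q\,c\,\nu\,(\omega_M+w).
\end{equation}
Indeed, $|p|\omega_M'\lesssim c\jb v(1+x)^{\kappa-1}\omega_M$, which suffices if $\lambda\ge1$. Let $\lambda<1$. If $\jb v^2\le(1+x)^\kappa$, then $\jb v^{1-\lambda}\le(1+x)^{1-\kappa}$. Otherwise $\jb v^{1-\lambda}\omega\le C_qw$.

\subsection{Properties of the collision operator}
The operator $L$ is symmetric and
\begin{equation}\label{coer}
\langle Lf,f\rangle\gtrsim|(I-P)f|_D^2 .
\end{equation}
This is proved in \cite{GS} for $s>0$ and all $\gamma>-3$. For $s=0$ see \cite{Guo,Mouhot}. The next two lemmas are proved in Section 7.

\begin{lemma}\label{bounds}
Let $m,n$ be Schwartz functions, $g\in L^\infty$ and $0<r\le1$. With constants controlled by finitely many seminorms of $m$ and $n$,
\begin{gather}
|\Gamma_m(g,f)|_{D'}\lesssim|g|_\infty|f|_D,\label{tri}\\
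|\Gamma_m(g,f)(v)|\lesssim r^{-2s}\nu\,|g|_\infty\sum_{j\le2}r^j|\nabla^jf|_\infty\qquad(\text{only $j=0$ is needed if }s=0),\label{ptw}\\
\Gamma_m(g,n)=\int k(v,y)g(y)\d y,\qquad|k(v,y)|\lesssim_N|v-y|^\gamma\jb v^{-N}\jb y^{-N},\label{ker}\\
\iiint B\sqrt{\mu_*}\,(f'-f)^2\d\sigma\d v_*\d v\lesssim|f|_D^2.\label{carre}
\end{gather}
These bounds are uniform for the truncated kernels $b\one_{\theta>\theta_0}$. As $\theta_0\to0$, the truncated operators converge to $\Gamma_m$, weakly in \eqref{tri} and pointwise in \eqref{ptw}. If $s>0$, then also $\Gamma(\sqrt\mu,1)\le-c_1\nu+C\one_{B_R}$ for some $c_1,R>0$.
\end{lemma}

\begin{lemma}\label{local}
Let $s>0$, $g\in L^\infty$, $wf\in D$ and $h\in D$. For every $N$,
\begin{multline*}
|\langle\Gamma(g,f),h\rangle|\lesssim_N\sum_{\rho\le1}\rho^\lambda\sum_{Q\in\cQ_\rho}|g|_{L^1(Q)}|\chi_Qf|_{H^s}|\chi_Qh|_{H^s}\\
+|h|_D\sum_{Q,Q'\in\cQ_1}\jb{v_Q}^{-N}\jb{v_{Q'}}^{C_N}|g|_{L^1(Q)}|\chi_{Q'}f|_{H^s}.
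\end{multline*}
\end{lemma}

Take $m=\sqrt\mu/w$ and $n=\sqrt\mu\,w$, allowing $q=0$. Conservation of energy gives $w\Gamma(g,f)=\Gamma_m(wg,wf)$. For $|g|_\infty\le\eps_1$ put
\[
\cG=\Gamma_m(n+g,\cdot),\qquad K=\Gamma_m(\cdot,n),\qquad\text{so that}\quad \cG+K=-wLw^{-1}+\Gamma_m(g,\cdot).
\]
As $q\to0$, both $m$ and $n$ tend to $\sqrt\mu$ in the Schwartz class. By Lemma \ref{bounds} and multilinearity, $wLw^{-1}\to L$ in the operator norm from $D$ to $D'$. Hence, if $q_0$ and $\eps_1$ are small, there are $c_1,C,R>0$ such that
\begin{gather}
\langle(\cG+K)h,h\rangle\le-c_1|h|_D^2+C\int_{B_R}h^2\d v,\label{gard}\\
\cG1\le-c_1\nu+C\one_{B_R}\qquad(s>0).\label{G1}
\end{gather}
For \eqref{gard} we used \eqref{coer} and the rapid decay of the $\psi_j$.

If $n+g\ge0$, then $\cG$ obeys a maximum principle. Let $k\ge0$ and $h,\psi\in D$. Assume that $h\le k$, $\psi\ge0$, $k\nu\psi\in L^1$, and $h=k$ wherever $\psi>0$. Then
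\begin{equation}\label{mp}
\langle\cG h,\psi\rangle\le k\int\psi\,\cG1\d v .
\end{equation}
For truncated kernels this holds pointwise in $v$, and Lemma \ref{bounds} allows the passage to the limit.

\subsection{Traces}
We use the reflection method of \cite{BaG,Beals}. Regard functions as functions of $p$, with $v_1,v_2$ fixed. Let $\chi(t)=(1-t)_+$, and for $t>0$ define
\begin{align*}
\cE f(t)&=f(t),& \cE f(-t)&=\chi(t)\big[\tfrac45f(2t)+\tfrac15f(t/2)\big],\\
\cE^*h(-t)&=0,& \cE^*h(t)&=h(t)-\tfrac15\chi(t/2)h(-t/2)-\tfrac45\chi(2t)h(-2t).
\end{align*}
Then $(p\,\cE f,h)=(pf,\cE^*h)$. Both $\cE$ and $I-\cE^*$ are convex combinations of operators $f\mapsto\tilde\chi\cdot f\circ\mathcal R$. Here $\tilde\chi$ is Lipschitz, and $\mathcal R$ is the identity on one half-space and a linear reflection with dilation on an adjacent slab. The map $\mathcal R$ is $d$-Lipschitz there, because $|\mathcal Rv|^2-|v|^2$ is a Lipschitz function of $p$. A change of variables shows that $\cE$ and $\cE^*$ are bounded on $D$ and on $\cH$. By duality,
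\begin{equation}\label{Edual}
|p\,\cE f|_{D'}\lesssim|pf|_{D'} .
\end{equation}

\begin{lemma}\label{trace}
The space $W$ embeds continuously in $C_0([0,\infty);\cH)$, and Green's formula holds in $W$. If $\bar f$ is the mean of $f\in W$ over a bounded interval $I$, then
\begin{equation}\label{poinc}
\sup_{x\in I}|f(x)-\bar f|_\cH^2\lesssim\int_I\big(|f|_D^2+|p\,\partial_xf|_{D'}^2\big)\d x .
\end{equation}
\end{lemma}

\begin{proof}
The $\cH$-norm of $\cE f$ on $\{p<0\}$ is at most $\frac45$ of that of $f$ on $\{p>0\}$. Hence $J=6\cE^*\cE-I$ satisfies
\[
|f|_\cH^2\le(pf,Jf)\lesssim|pf|_{D'}|f|_D ,
\]
and the form $(pf,Jh)$ is symmetric. Cutting off in $v$, then in $x$, and mollifying shows that $C_c^\infty([0,\infty)\times\R^3)$ is dense in $W$. For such functions $\frac{\rm d}{{\rm d}x}(pf,Jf)=2\langle p\,\partial_xf,Jf\rangle$. This gives the embedding, and Green's formula follows by density.

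For \eqref{poinc}, let $h=f-\bar f$. On $I$ we have $|ph|_{D'}\le\int_I|p\,\partial_xf|_{D'}$. So the mean of $(ph,Jh)$ over $I$ is bounded by the right side of \eqref{poinc}. Its oscillation is bounded in the same way, by the derivative formula.
\end{proof}

The same approximation justifies the chain rule when we test with truncations of $f$. The truncated approximations converge weakly in $L^2_{\rm loc}([0,\infty);D)$ and strongly in $C([0,\infty);\cH)$.

\section{Uniform estimates for the damped problem}

\subsection{The artificial damping}
The operator $L+P$ is coercive on $D$, and so is $w(L+P)w^{-1}$ for small $q$. Thus for $j\in I^0$ there is $X_j$ with $LX_j=p\psi_j$ and $e^{2q_0|v|^2}X_j\in D$, after decreasing $q_0$. The matrix $\mathsf G_0=(\langle LX_j,X_k\rangle)=((pX_j,\psi_k))$, $j,k\in I^0$, is positive definite. Adding to $X_j$ multiples of $\psi_i$, first with $i\notin I^0$ and then with $i\in I^0$, we arrange that
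\[
(pX_j,\psi_i)=0\quad(i\notin I^0),\qquad(pX_j,X_k)=0 .
\]
Let $(\zeta_k)$ list all the $\psi_i$ and $X_j$, and let $y_k[f]=(p\zeta_k,f)$. The map $y$ is injective on $\operatorname{Null}L$, so \eqref{coer} gives $\langle Lf,f\rangle+|y[f]|^2\gtrsim|f|_D^2$. Choose $\pi_k\in C_c^\infty$ close to $p\zeta_k$ in $D'$, with $(\pi_k,\zeta_l)=(p\zeta_k,\zeta_l)=:\mathsf G_{lk}$. Then
\[
Af=Lf+y[f]\cdot\pi
\]
is coercive on $D$. So is $wAw^{-1}$, if $q_0$ is small.

Define $\mathsf N$ by $L\zeta_l=\sum_k\mathsf N_{lk}\,p\zeta_k$, so that $\mathsf N^2=0$. For $S\in\cY$ let
\[
Y(x)=-\int_x^\infty e^{(x'-x)\mathsf N}\langle S(x'),\zeta\rangle\d x' .
\]
Then $Y'+\mathsf NY=\langle S,\zeta\rangle$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Y}
|Y(x)|\lesssim\jb x^{-3/2}\|S\|_\cY,\qquad|Y(x)|\lesssim\omega^{-3/2}\|\omega^2S\|_{D'} .
\end{equation}
The damped problem is
\begin{equation}\label{damped}
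p\,\partial_xf+Lf=S-(y[f]-Y)\cdot\pi,\qquad f(0)|_{p>0}=f_b .
\end{equation}

\subsection{Weighted $L^2$ estimates}
\begin{lemma}\label{L2}
For $f_b\in\cH$ and $S\in\cY$, problem \eqref{damped} has a unique solution $f=\cS(f_b,S)\in W$. There is a subspace $E\cong\R^{n^+}$, independent of the data, such that
\begin{equation}\label{ode}
y[f]-Y=e^{-x(\mathsf N+\mathsf G)}\Psi(f_b,S),\qquad\Psi(f_b,S)\in E,
\end{equation}
and $e^{-x(\mathsf N+\mathsf G)}$ decays exponentially on $E$. Moreover,
\begin{gather}
\|f\|_W+|\Psi(f_b,S)|\lesssim|f_b|_\cH+\|S\|_\cY,\label{L2a}\\
\|wf\|_W+\|\omega f\|_W\lesssim|wf_b|_\cH+\|wS\|_{D'}+\|\omega^2S\|_{D'}.\label{L2b}
\end{gather}
\end{lemma}

\begin{proof}
The equation is $p\,\partial_xf+Af=S+Y\cdot\pi$. Use test functions $\varphi\in W$ with $\varphi(0)=0$ on $\{p<0\}$. The form $\int(\langle Af,\varphi\rangle-\langle p\,\partial_x\varphi,f\rangle)\d x$, evaluated at $f=\varphi$, controls $\|\varphi\|_D^2+|\varphi(0)|_\cH^2$. Lions' variant of the Lax--Milgram theorem \cite{Lions} gives a weak solution in $L^2(\R_+;D)$. It belongs to $W$ by the equation. Green's formula gives the boundary condition, uniqueness and the bound on $\|f\|_W$.

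Testing with $\zeta_l$ shows that $a=y[f]-Y$ solves $a'+(\mathsf N+\mathsf G)a=0$. Let $a_0$ and $z$ be the components of $a$ belonging to $(\psi_j)_{j\in I^0}$ and $(X_j)_{j\in I^0}$. The system is
\[
a_i'=-\lambda_ia_i\quad(i\notin I^0),\qquad a_0'=-\mathsf G_0z,\qquad z'=-(I+\mathsf G_0)a_0 .
\]
The last two equations have the exponents $\pm\sqrt{g(1+g)}$, where $g>0$ runs over the eigenvalues of $\mathsf G_0$. So the system is hyperbolic, and its stable subspace $E$ has dimension $\#I^++\#I^0$. Since $a\in L^2$, we have $\Psi:=a(0)\in E$. This proves \eqref{ode} and \eqref{L2a}.

Solving the conjugated problem, with $wAw^{-1}$ in place of $A$, and using uniqueness gives the bound on $wf$. The function $\omega_Mf$ solves the equation for $A$ with source $\omega_M(S+Y\cdot\pi)+p\,\omega_M'f$. By \eqref{wt},
\[
\|p\,\omega_M'f\|_{D'}\le C_qc\,(\|\omega_Mf\|_D+\|wf\|_D).
\]
For small $c$ the first term is absorbed. Use \eqref{Y} and let $M\to\infty$.
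\end{proof}

\subsection{Weighted $L^\infty$ estimates}
\begin{lemma}\label{DG}
Let $\cG$ and $K$ be as in Section 2.2, with $0\le q\le q_0$ and $\|g\|_\infty\le\eps_1$. Assume $n+g\ge0$ if $s>0$, and $g=0$ if $s=0$. If $h\in W$ solves $p\,\partial_xh=(\cG+K)h+S$ with incoming value $h_b$, then
\[
\|h\|_\infty\lesssim|h_b|_\infty+\|S/\nu\|_\infty+\|h\|_W .
\]
\end{lemma}

\begin{proof}
Let $T_kh$ be the truncation of $h$ to $[-k,k]$, and let $h_k=h-T_kh$. We take $k>|h_b|_\infty+C\|S/\nu\|_\infty$ with $C$ large. Then $h_k(0)=0$ on $\{p>0\}$, and $\nu h_k\in L^1$.

\emph{Case $s>0$.} Let $\phi=1$ or $\phi=1+p/\jb p$, and test with $\phi h_k$. Apply \eqref{mp} to $\pm T_kh$, and then \eqref{G1}. The terms $KT_kh=O(k\jb v^{-N})$ and $S$ are absorbed by $-c_1k\nu$ outside a fixed ball, which we still call $B_R$. Hence
\[
\tfrac12\tfrac{\rm d}{{\rm d}x}(ph_k,\phi h_k)\le\langle(\cG+K)h_k,\phi h_k\rangle+Ck\int_{B_R}|h_k|\d v .
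\]
Put $Z_k=\iint_{\R_+\times B_R}(h_k^2+k|h_k|)$. Take $\phi=1$ and use \eqref{gard}. Integration over $\R_+$ gives $\|h_k\|_D^2\lesssim Z_k$, and integration over $(x,\infty)$ gives $-(ph_k,h_k)(x)\lesssim Z_k$. With the other $\phi$, integration over $(0,x)$ gives $(ph_k,\phi h_k)(x)\lesssim Z_k$. Adding,
\begin{equation}\label{DGen}
\|h_k\|_D^2+\sup_x\int p^2\jb p^{-1}h_k^2\d v\lesssim Z_k .
\end{equation}
Let $\vartheta=s/6$. By H\"older's inequality on $B_R$,
\[
\int|h_k|^{2+2\vartheta}\d v\le\Big(\int p^2h_k^2\d v\Big)^{\vartheta}|h_k|^2_{L^{6/(3-2s)}}\Big(\int|p|^{-2/3}\d v\Big)^{s/2}.
\]
With Sobolev's inequality and \eqref{DGen}, this gives $\iint_{\R_+\times B_R}|h_k|^{2+2\vartheta}\lesssim Z_k^{1+\vartheta}$.

Now put $k_j=\Lambda(2-2^{-j})$ and $U_j=\Lambda^{-2}\iint_{\R_+\times B_R}h_{k_j}^2$. We have $Z_{k_{j+1}}\lesssim2^j\Lambda^2U_j$. The set where $|h|>k_{j+1}$ in $\R_+\times B_R$ has measure at most $4^{j+1}U_j$. Therefore
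\[
U_{j+1}\le C8^jU_j^{1+\vartheta/(1+\vartheta)} .
\]
If $\Lambda$ is an admissible level and $\Lambda\ge C\|h\|_D$ with $C$ large, then $U_j\to0$. So $Z_{2\Lambda}=0$, and \eqref{DGen} gives $|h|\le2\Lambda$ everywhere.

\emph{Case $s=0$.} Here $\cG+K=-\nu_0+\widetilde K$, where $\nu_0\sim\nu$ and $\widetilde Kh=\iint Bm_*n'_*h'+Kh$. By Carleman's representation and \eqref{ker}, the kernel $\tilde k(v,v')$ of $\widetilde K$ is locally bounded off the diagonal. For some $c_2>0$,
\[
m_*n'_*\lesssim e^{-c_2|v_*|^2-c_2|v'-v|^2},\qquad\int b\,\one_{|v'-v|\le r}\d\sigma\lesssim\min(1,r^2|v-v_*|^{-2}).
\]
It follows that $\int|\tilde k|\d v'\lesssim\jb v^{-2}\nu(v)$ and $\int|\tilde k|\d v\lesssim\nu(v')$. It also follows that the region where $|v|>R$ or $|v'-v|\notin[R^{-1},R]$ contributes $o(1)\nu(v)$ to the first integral as $R\to\infty$.

Remove from the remaining region a thin slab around $p(v')=0$. We obtain $\widetilde K=K_1+K_2$, where $|K_2h|\lesssim\nu|h|_\cH$. The operator $K_1$ is as small as we wish from $L^\infty$ to $\nu L^\infty$ and, by Schur's test, from $D$ to $D'$. Testing with $h_k$ gives
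\[
\tfrac12\tfrac{\rm d}{{\rm d}x}(ph_k,h_k)+\tfrac12\int\nu_0(h_k^2+k|h_k|)\d v\le C\big(\|h\|_W+\|S/\nu\|_\infty\big)\int\nu_0|h_k|\d v .
\]
After integration in $x$, we get $h_k=0$ once $k>2C(\|h\|_W+\|S/\nu\|_\infty)$.
\end{proof}

\subsection{The problem with frozen coefficient}
\begin{lemma}\label{frozen}
Let $\eps_1$ be small and $\|(w+\omega)g\|_\infty\le\eps_1$. If $s>0$, assume $\sqrt\mu+g\ge0$. Let $\eps=|wf_b|_\infty+\sA(S)<\infty$. Then
\begin{equation}\label{fr}
f=\cS\big(f_b,S+\Gamma(g,f)\big)
\end{equation}
has a unique solution in $W$, and $\sE(f)\lesssim\eps$. With $\cG$ and $K$ taken at $q=0$, it satisfies
\begin{equation}\label{freq}
p\,\partial_xf=(\cG+K)f+\tilde S,\qquad|\tilde S|\lesssim\eps\nu(w+\omega)^{-1},
\end{equation}
where $\tilde S=S$ outside the supports of the $\pi_k$.
\end{lemma}

\begin{proof}
By \eqref{tri},
\[
\|\Gamma(g,f)\|_\cY\lesssim\eps_1\|f\|_D,\qquad\|w\Gamma(g,f)\|_{D'}+\|\omega^2\Gamma(g,f)\|_{D'}\lesssim\eps_1(\|wf\|_D+\|\omega f\|_D).
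\]
So Lemma \ref{L2} and a Neumann series give a unique solution, with $\|wf\|_W+\|\omega f\|_W\lesssim\eps$. For small $c$, \eqref{ode} gives \eqref{freq}.

Suppose that $s>0$ or $g=0$. Lemma \ref{DG}, applied to $wf$ with coefficient $wg$, gives $\|wf\|_\infty\lesssim\eps$. Apply it next to the bounded function $\omega_Mf$, with $q=0$. By \eqref{wt},
\[
\|\omega_Mf\|_\infty\le C\eps+C_qc\,\|\omega_Mf\|_\infty .
\]
Absorb the last term and let $M\to\infty$. Finally, if $s=0$, then \eqref{tri} and \eqref{ptw} give
\begin{equation}\label{s0}
\sA(\Gamma(g,f))\lesssim\|(w+\omega)g\|_\infty\,\sE(f),
\end{equation}
so the general case follows from the case $g=0$ by a Neumann series.
\end{proof}

\section{Existence for the linear problem: Proof of Theorem \ref{T1}}
If $\Psi(f_b,S)=0$, the damping vanishes by \eqref{ode}, and $\cS(f_b,S)$ solves \eqref{KL}. Conversely, let $f\in W$ solve \eqref{KL}. Then $a=y[f]-Y$ solves $a'+\mathsf Na=0$, so it is a polynomial in $x$. Since $a\in L^2$, it is zero. Thus $f=\cS(f_b,S)$ and $\Psi(f_b,S)=0$. The estimate is Lemma \ref{frozen} with $g=0$.

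It remains to show that $\Psi(\cdot,0)$ is onto. We use the entropy flux, as in \cite{CGS}. Let $\psi\in\operatorname{span}\{\psi_j:j\in I^+\cup I^0\}$ satisfy $\Psi(\psi\one_{p>0},0)=0$, and let $f$ be the corresponding solution of \eqref{KL}. Then $(pf,\psi)=0$, and $f(0)-\psi$ is supported in $\{p<0\}$. Hence
\[
0\ge\big(p(f(0)-\psi),f(0)-\psi\big)=2\int_0^\infty\langle Lf,f\rangle\d x+(p\psi,\psi).
\]
Both terms on the right are nonnegative. So $Lf=0$, then $p\,\partial_xf=0$, and finally $f=0$ and $\psi=0$. Thus $\Psi(\cdot,0)$ is injective on a space of dimension $n^+$. \qed

\section{Nonlinear problem: Proof of Theorem \ref{T2}}

\subsection{Non-concentration of the dissipation}
\begin{lemma}\label{morrey}
Let $s>0$, let $f$ be given by Lemma \ref{frozen}, and let $\eps=[f_b,S]$. There is $\alpha\in(0,1)$ such that, for all intervals $I\subset\R_+$ and all $Q\in\cQ_\rho$,
\begin{gather}
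\int_I|f|_D^2\d x\lesssim\eps^2|I|^\alpha,\label{mor}\\
\int_I|\chi_Qf|_{H^s}^2\d x\lesssim\eps^2\jb{v_Q}^C\rho^3\big(\rho^{-2s}|I|+p_Q\big).\label{cacc}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1. Proof of \eqref{mor}.} Write \eqref{freq} as $p\,\partial_xf+A_1f=S_1$. Here $A_1=L+P-\Gamma(g,\cdot)$ is bounded and coercive, and $|S_1(x)|_{D'}\lesssim\eps$. Fix $x_0\ge0$ and $0<r\le1$. Put
\[
I_r=(x_0-r,x_0+r)\cap\R_+,\qquad e(r)=\int_{I_r}|f|_D^2\d x .
\]
Let $\bar f$ be the mean of $f$ over $(x_0+r,x_0+2r)$. Let $f_b^r$ be the mollification of $f_b$ at scale $r^{1/4}$. The Gaussian bound and the $H^\beta$ bound give
\[
|f_b^r|_D\lesssim\eps r^{-1/4},\qquad|f_b-f_b^r|_\cH\lesssim\eps r^{\beta/8}.
\]
Set $a=\bar f$ if $x_0\ge2r$, and $a=\bar f-\cE(\bar f-f_b^r)$ otherwise. In both cases
\[
r|a|_D^2\lesssim e(2r)-e(r)+\eps^2r^{1/2},\qquad|f-a|_\cH\lesssim\eps .
\]
In the second case $a=f_b^r$ on $\{p>0\}$, and
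\[
f-a=\big[f-\bar f+\cE(\bar f-f(0))\big]+\cE(f_b-f_b^r).
\]
Call the bracket $h$; in the first case let $h=f-\bar f$. By \eqref{Edual}, on $I_{2r}$,
\[
|ph|_{D'}\lesssim\int_{I_{2r}}|p\,\partial_xf|_{D'}\d x\lesssim r^{1/2}\big(e(2r)+\eps^2r\big)^{1/2}.
\]
Consequently $|(p(f-a),f-a)|\lesssim r^{1/2}(e(2r)+\eps^2r)^{1/2}|f-a|_D+\eps^2r^{\beta/8}$ there.

Test the equation with $\varphi^2(f-a)$. Here $\varphi(x)=1$ on $I_r$, $\varphi=0$ for $|x-x_0|\ge2r$, and $|\varphi'|\le2/r$. The boundary term at $x=0$ is at most $|f_b-f_b^r|_\cH^2$. The term containing $\varphi'$ is supported in $I_{2r}\setminus I_r$, and is bounded by the preceding estimate. Coercivity and Young's inequality give
\[
e(r)\le C\big(e(2r)-e(r)\big)+\tfrac12e(2r)+C\eps^2r^{\beta/8}.
\]
Thus $e(r)\le\frac{C+1/2}{C+1}\,e(2r)+\eps^2r^{\beta/8}$. Iteration and $\|f\|_D\lesssim\eps$ prove \eqref{mor}.

\emph{Step 2. Proof of \eqref{cacc}.} Write $\chi=\chi_Q$ and $\mathsf k=B\sqrt{\mu_*}(\sqrt\mu+g)'_*$. For truncated kernels,
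\begin{align*}
\langle\cG f,\chi^2f\rangle-\langle\cG(\chi f),\chi f\rangle&=\iiint\mathsf k\,\chi ff'(\chi-\chi')\\
&=\int\chi f^2(\chi\,\cG1-\cG\chi)+\iiint\mathsf k\,f(\chi-\chi')\big((\chi f)'-\chi f\big)+\iiint\mathsf k\,ff'(\chi-\chi')^2 .
\end{align*}
We have $|f|\lesssim\eps$ and $|\chi|_D^2\lesssim\jb{v_Q}^C\rho^{3-2s}$. Use \eqref{ptw} with $r=\rho$ for the first term, and \eqref{carre} for the other two. The total is at most
\[
\tfrac{c_1}2|\chi f|_D^2+C\eps^2\jb{v_Q}^C\rho^{3-2s},
\]
uniformly in the truncation. Now test \eqref{freq} with $\chi^2f$ on $I$ and apply \eqref{gard} to $\chi f$. The terms containing $K$ or $\tilde S$ are $O(\eps^2\jb{v_Q}^C\rho^3|I|)$. The endpoint terms are $O(\eps^2p_Q\rho^3)$. This proves \eqref{cacc}.
\end{proof}

\subsection{The estimate for differences}
\begin{lemma}\label{diff}
Let $s>0$ and $\eta=(\gamma+3)/24$. Suppose that $f$ satisfies \eqref{mor}, \eqref{cacc} and $\|wf\|_D+\|\omega f\|_D\lesssim\eps$. Let $\delta\in W$, and let $\tilde\delta$ be bounded with $|\tilde\delta|\le|\delta|$. Then
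\[
\|\Gamma(\tilde\delta,f)\|_\cY\lesssim\eps_*\|\delta\|_W,\qquad\text{where }\eps_*=\eps^{1-\eta}\|f\|_D^\eta\lesssim\eps .
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Velocity averages of $\delta$.} For $Q\in\cQ_\rho$ and dyadic $r>0$, let $Q_r=Q\cap\{r/2<|p|\le r\}$. If $Q_r$ is nonempty, then $r\le2p_Q$ and $p_Q\le r+C\rho$. Since $|Q_r|\le\rho^2\min(\rho,r)$, we get $|Q_r|\,p_Q\lesssim\rho^3r$.

Let $I$ be an interval of length $\rho^{2s}r$. Apply the Cauchy--Schwarz inequality on $Q_r$, and \eqref{poinc} to $\chi_Q\delta$. This gives
\[
\sup_{x\in I}|\delta|_{L^1(Q_r)}^2\lesssim\frac{|Q_r|}r\int_I\big(|\chi_Q\delta|_D^2+|\chi_Qp\,\partial_x\delta|_{D'}^2+\rho^{-2s}|\chi_Q\delta|_{L^2}^2\big)\d x ,
\]
where the last term accounts for the mean of $\delta$ over $I$. Let $N_Q^2$ be the same integral taken over $\R_+$. By \eqref{loc},
\begin{equation}\label{NQ}
\sum_{Q\in\cQ_\rho}\jb{v_Q}^{-C}N_Q^2\lesssim\rho^{-2s}\|\delta\|_W^2 .
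\end{equation}
Suppose that a function $e(x)\ge0$ satisfies
\begin{equation}\label{Om}
\int_Ie\d x\le\Omega\,p_Q\,r^{\alpha\eta}\qquad\text{whenever }|I|=\rho^{2s}r,\ r\le2p_Q .
\end{equation}
For each $r$, partition $\R_+$ into such intervals. Summing over the intervals and then over $r$, we obtain
\begin{equation}\label{avg}
\Big(\int_0^\infty e\,|\delta|_{L^1(Q)}^2\d x\Big)^{1/2}\lesssim N_Q\sum_{r\le2p_Q}\big(\rho^3\Omega r^{\alpha\eta}\big)^{1/2}\lesssim\jb{v_Q}\rho^{3/2}\Omega^{1/2}N_Q .
\end{equation}

\emph{Step 2. The weight $e$.} For $I$ as in \eqref{Om}, the hypotheses and \eqref{loc} bound $\int_I|\chi_Qf|_{H^s}^2$ by $C\jb{v_Q}^C$ times each of
\[
\eps^2\rho^3p_Q,\quad\rho^{-2}\eps^2r^\alpha,\quad\rho^{-2}\eps^2\omega(\inf I)^{-2},\quad\rho^{-2}\eps^2w(v_Q)^{-1},\quad\rho^{-2}\|f\|_D^2 .
\]
Take the geometric mean with exponents $1-4\eta,\eta,\eta,\eta,\eta$. Recall that $p_Q\ge\rho$ and $|I|\lesssim\jb{v_Q}$. We find that $e=\jb x^6|\chi_Qf|_{H^s}^2$ satisfies \eqref{Om} with
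\[
\Omega=C_N\,\eps_*^2\,\rho^{3-24\eta}\jb{v_Q}^{-2N},\qquad\text{for every }N .
\]
If $Q,Q'\in\cQ_1$, we argue in the same way, with $\eps^2$ as the first bound. Then $e=\jb x^6|\chi_{Q'}f|_{H^s}^2$ satisfies \eqref{Om} with $\Omega=C_{N'}\eps_*^2\jb{v_Q}^6\jb{v_{Q'}}^{-2N'}$, for every $N'$.

\emph{Step 3. Summation.} Apply Lemma \ref{local} to $\jb x^3\langle\Gamma(\tilde\delta,f),h\rangle$, with $h\in L^2(\R_+;D)$, and integrate in $x$. By \eqref{avg}, \eqref{NQ} and \eqref{loc}, the scale $\rho$ contributes at most
\[
C\eps_*\rho^{\lambda+3-12\eta}\sum_Q\jb{v_Q}^{1-N}N_Q\|\chi_Qh\|_{L^2(\R_+;H^s)}\lesssim\eps_*\rho^{\gamma+3-12\eta}\|\delta\|_W\|h\|_D .
\]
This is summable over dyadic $\rho\le1$, because $\gamma+3-12\eta>0$. The second sum in Lemma \ref{local} contributes $O(\eps_*\|\delta\|_W\|h\|_D)$, if we choose first $N$ and then $N'$ large.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
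Let $(f_b,S)\in\mathscr D_{\eps_0}$ and $\eps=[f_b,S]$.

\emph{Step 1. Contraction.} Put $g^\sharp=\max(g,-\sqrt\mu)$ if \eqref{P} holds, and $g^\sharp=g$ otherwise; the latter occurs only when $s=0$. Then $|g^\sharp|\le|g|$ and $|g_1^\sharp-g_2^\sharp|\le|g_1-g_2|$. The set
\[
\mathcal X=\{g\in W:\|(w+\omega)g\|_\infty\le\eps_1\}
\]
is closed in $W$. Map $g\in\mathcal X$ to the solution $f$ of \eqref{fr} with coefficient $g^\sharp$. Since $\sE(f)\le C\eps$, this maps $\mathcal X$ into itself when $\eps_0$ is small. For two coefficients and two boundary data, with the same $S$,
\[
f_1-f_2=\cS\big(f_{b,1}-f_{b,2},\ \Gamma(g_1^\sharp,f_1-f_2)+\Gamma(g_1^\sharp-g_2^\sharp,f_2)\big).
\]
Let $s>0$. The first collision term is absorbed by \eqref{L2a} and \eqref{tri}. Lemmas \ref{morrey} and \ref{diff} bound the second. Hence
\begin{equation}\label{contr}
\|f_1-f_2\|_W\le C|f_{b,1}-f_{b,2}|_\cH+C\eps_0\|g_1-g_2\|_W .
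\end{equation}
If $s=0$, \eqref{s0} gives the same inequality with $\sE$ and $|w\,\cdot|_\infty$ in place of $\|\cdot\|_W$ and $|\cdot|_\cH$. In both cases there is a unique fixed point $f\in\mathcal X$, and $\sE(f)\le C\eps$.

\emph{Step 2. Positivity.} Assume \eqref{P}. Write $\phi=\sqrt\mu+f=\phi_+-\phi_-$, so that $f^\sharp=f+\phi_-$. Here $\cG=\Gamma(\phi_+,\cdot)$ and $\cG\sqrt\mu=Kf^\sharp$. So \eqref{freq} becomes
\[
p\,\partial_x\phi=\cG\phi_+-(\cG+K)\phi_-+\tilde S .
\]
If $\eps_0$ is small, $\phi_-$ vanishes on $B_R\cup B_{R_0}$ and on the supports of the $\pi_k$. Thus $\tilde S\phi_-\ge0$. Also $\langle\cG\phi_+,\phi_-\rangle\ge0$, by \eqref{mp} with $k=0$. Testing with $-\phi_-$ and using \eqref{gard} gives
\[
\tfrac12\tfrac{\rm d}{{\rm d}x}(p\phi_-,\phi_-)\le-c_1|\phi_-|_D^2 .
\]
The flux $(p\phi_-,\phi_-)$ is nonpositive at $x=0$, because $F_b\ge0$. It tends to zero at infinity, because $\phi_-\le|f|$. Hence $\phi_-=0$.

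\emph{Step 3. Solvability and uniqueness.} In all cases we now have $f=\cS(f_b,S+\Gamma(f,f))$. Define
\[
\Psi_{\rm nl}(f_b,S)=\Psi\big(f_b,S+\Gamma(f,f)\big).
\]
If this vanishes, $f$ solves \eqref{NL}. Conversely, let $\tilde f$ be a solution in the class described in (1). Then $\Gamma(\tilde f,\tilde f)\in\cY$. By Section 4, $\tilde f=\cS(f_b,S+\Gamma(\tilde f,\tilde f))$ and $\Psi(f_b,S+\Gamma(\tilde f,\tilde f))=0$.

If $s>0$, then $\tilde f^\sharp=\tilde f$, so $\tilde f$ is the fixed point of Step 1. If $s=0$, both $f$ and $\tilde f$ are fixed points of the untruncated map, which is also a contraction. So $\tilde f=f$, which proves (1).

\emph{Step 4. The manifold.} Fix $S$. Let $f,\tilde f$ be the fixed points for $f_b,\tilde f_b$, and put $\delta=\tilde f-f$ and $\delta_b=\tilde f_b-f_b$. Then
\[
\delta=\cS\big(\delta_b,\Lambda\delta+\Gamma(\delta,\delta)\big),\qquad\Lambda h=\Gamma(f,h)+\Gamma(h,f).
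\]
Let $s>0$. By \eqref{contr}, $\|\delta\|_W\lesssim|\delta_b|_\cH$. By \eqref{tri} and Lemma \ref{diff}, $\Lambda$ extends by density to a map $W\to\cY$ of norm $O(\eps_0)$. The function $\delta$ satisfies the hypotheses placed on $f$ in Lemma \ref{diff}, with $\eps=\eps_0$. Therefore $\|\Gamma(\delta,\delta)\|_\cY\lesssim\eps_0^{1-\eta}\|\delta\|_W^{1+\eta}$. Let $\delta_1$ solve the linear equation $\delta_1=\cS(\delta_b,\Lambda\delta_1)$. Then
\[
\Psi_{\rm nl}(\tilde f_b,S)-\Psi_{\rm nl}(f_b,S)=\Psi(\delta_b,\Lambda\delta_1)+O(|\delta_b|_\cH^{1+\eta}).
\]
So $\Psi_{\rm nl}(\cdot,S)$ is $C^1$, and $\Psi_{\rm nl}(\cdot,S)-\Psi(\cdot,S)$ has Lipschitz constant $O(\eps_0)$. For $s=0$ the same follows from \eqref{s0}, in the norms used in Step 1 and with $\eta=1$.

By Theorem \ref{T1} and density, choose $e_j\in C_c^\infty(\{p>0\})$ with $\Psi(t\cdot e,0)=t$. Adding a small $t\cdot e$ to small data preserves \eqref{P}. Thus $t\mapsto t-\Psi_{\rm nl}(f_b+t\cdot e,S)$ has Lipschitz constant $O(\eps_0)$ wherever it is defined. It maps a ball of radius $C\eps$ into itself. Its unique fixed point is the required $t$, and it is Lipschitz in $f_b$. The differential of $\Psi_{\rm nl}$ in the directions $e_j$ is $I+O(\eps_0)$. Hence the expansion of $\Psi_{\rm nl}$ gives that of $t$. \qed

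\section{Lower bounds: Proof of Theorem \ref{T3}}

\emph{Part (1).} Let $V$ be large and $t\in[V,2V]$. Put
\[
\phi(v)=(v_3-t)_+,\qquad J(x,t)=\int pF\phi\d v .
\]
Test the equation with $\sqrt\mu\,\phi\in D$. This shows that $\partial_xJ$ is the limit, over truncated kernels, of $\iiint BFF_*(\phi'-\phi)$.

For $\theta>1/V$ we use $\phi'-\phi\ge-\phi$. For $\theta\le1/V$ we use convexity, $\phi'-\phi\ge\one_{v_3>t}(v_3'-v_3)$. The azimuthal mean of $v'-v$ is $-\sin^2(\theta/2)(v-v_*)$. Since $0\le F\lesssim\sqrt\mu$, we obtain
\[
\partial_xJ\ge-C\int F\big(V^{2s}\jb v^\gamma\phi+V^{2s-2}\jb v^{\gamma+1}\one_{v_3>t}\big)\d v .
\]
The region $|v|>4V$ contributes $O(e^{-3V^2})$. On the rest of $\{v_3>t\}$ we have $\jb v\sim p\sim V$. Also $\partial_tJ=-\int pF\one_{v_3>t}\d v$, which is continuous in $(x,t)$. Therefore
\begin{equation}\label{J}
\partial_xJ-C_1V^{\lambda-2}\partial_tJ\ge-C_1V^{\lambda-1}J-Ce^{-3V^2}.
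\end{equation}
Since $T_w>1$, we can fix $\tau\in(0,1)$ with $\tau+\frac{(1+2\tau)^2}{2T_w}<\frac12-\tau$. Given a large $X$, define $V$ by $C_1X=\tau V^{3-\lambda}$. Integrate \eqref{J} along the line $t=V+C_1V^{\lambda-2}(X-x)$, $0\le x\le X$. This gives
\[
J(X,V)\ge e^{-\tau V^2}J\big(0,(1+\tau)V\big)-CXe^{-3V^2}.
\]
The hypothesis on $F_b$ gives $J(0,(1+\tau)V)\ge\exp\{-(1+2\tau)^2V^2/(2T_w)\}$ for large $V$. So $J(X,V)\ge\frac12e^{-(1/2-\tau)V^2}$. On the other hand $\int p\mu\,(v_3-V)_+\d v\lesssim e^{-V^2/2}$, and hence
\[
J(X,V)\le Ce^{-V^2/2}+CV^2|F(X)-\mu|_{L^1}.
\]
Thus $|F(X)-\mu|_{L^1}\ge e^{-V^2}$ for large $X$, and $V^2=(C_1X/\tau)^{2/(3-\lambda)}$.

For existence, start from $F_b=\mu+\eps e^{-3|v|^2/8}$ and $H=0$. These data have size $O(\eps)$, because $q\le\frac18$ and $\beta<\frac12$. The correction given by Theorem \ref{T2}(2) has compact support, so the hypothesis holds with $T_w=\frac43$.

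\emph{Part (2).} Let $\Phi(x)=(pf(x),f(x))$. Green's formula and the symmetry of $L$ show that $(pf(x),f(x'))$ depends only on $x+x'$, and that it equals
\[
2\int_0^\infty\langle Lf(x+t),f(x'+t)\rangle\d t .
\]
So $\Phi$ is nonnegative and nonincreasing, and $\Phi(\frac{x+x'}2)^2\le\Phi(x)\Phi(x')$. If $\Phi(0)=0$, then $Lf=0$ and $f=0$. Otherwise $\Phi(h)>0$ for some $h>0$, and $\Phi(jh)\ge\Phi(0)(\Phi(h)/\Phi(0))^j$ for all $j\in\mathbb N$. Since $|f|_\cH^2\ge\Phi$, (2) follows.

\emph{Optimality.} For $\lambda\le1$ it follows from (1). For $\lambda>1$, take a nonzero $f_b\in C_c^\infty(\{p>0\})$ with $\Psi(f_b,0)=0$. The corrected data $\eps f_b+t\cdot e$ have $t=O(\eps^2)$. The corresponding solutions, divided by $\eps$, converge in $W$ to $\cS(f_b,0)$. So the estimate of Theorem \ref{T2} with an exponent $\kappa>1$ would contradict (2). \qed

\section{Bounds for the collision operator: Proofs of Lemmas \ref{bounds} and \ref{local}}
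The first proof follows the Littlewood--Paley strategy of \cite{GS}, with a bounded first argument. By density we may assume $f,h\in C_c^\infty$ in the bilinear estimates. We work with truncated kernels. Only the upper bound on $b$ is used, except for the last assertion of Lemma \ref{bounds}. The convergence as $\theta_0\to0$ follows by dominated convergence for smooth functions, and then by density.

\begin{proof}[Proof of Lemma \ref{bounds}]
\emph{Step 1. Two representations.} Let $y=v+\xi$, let $e$ run over the unit circle in $\xi^\perp$, and let $\d\mathfrak b=b\sin\theta\d\theta\d e$. If $\xi=v_*-v$, then $v'-v$ equals
\[
z_1=\sin^2(\theta/2)\,\xi+\tfrac12|\xi|\sin\theta\,e .
\]
If instead $\xi=v'_*-v$, then $v'-v$ equals $z_2=|\xi|\tan(\theta/2)\,e$, and $B\d\sigma\d v_*=|\xi|^\gamma\cos^{-3-\gamma}(\theta/2)\d\mathfrak b\d\xi$. This is the change of variables in the cancellation lemma of \cite{ADVW}. With $C_b=\int(\cos^{-3-\gamma}(\theta/2)-1)\d\mathfrak b<\infty$, we get
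\begin{gather}
\Gamma_m(g,f)(v)=\int g(y)|\xi|^\gamma\Big\{\int\frac{m(y+z_2)f(v+z_2)-m(y)f(v)}{\cos^{3+\gamma}(\theta/2)}\d\mathfrak b+C_bm(y)f(v)\Big\}\d\xi,\label{rep1}\\
\langle\Gamma_m(g,f),h\rangle=\iint f(v)g(y)|\xi|^\gamma\int\big[m(y-z_1)h(v+z_1)-m(y)h(v)\big]\d\mathfrak b\d\xi\d v.\label{rep2}
\end{gather}

Take $f=n$ in \eqref{rep1}. For $z\perp\xi$ with $|z|\le|\xi|$ we have $|v|+|y|\lesssim|v+z|+|y+z|$. So $m(y+z)n(v+z)$ and its derivatives in $z$ are $O(\jb v^{-N}\jb y^{-N})$. Taylor's formula, in which the linear term has mean zero in $e$, gives \eqref{ker}.

\emph{Step 2. Large jumps.} Write $z=v'-v$, and split each representation according to whether $|z|\jb y>r$. That region lies in the set
\[
E_r=\{2|z|\min(\jb{v_*},\jb{v'_*})>r\},
\]
which is invariant under the exchange of pre- and post-collisional velocities. On $E_r$ we have $\theta\gtrsim r/(|\xi|\jb y)$ in either parametrization. Hence
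\begin{equation}\label{large}
\iint B\,(|m_*|+|m'_*|)\one_{E_r}\d\sigma\d v_*\lesssim r^{-2s}\int|\xi|^\lambda\jb y^{2s}|m(y)|\d\xi\lesssim r^{-2s}\nu(v).
\end{equation}
By the Cauchy--Schwarz inequality, the large jumps contribute $O(r^{-2s}|g|_\infty|f|_\nu|h|_\nu)$ to $\langle\Gamma_m(g,f),h\rangle$. The term with $C_b$ is no larger. For $s=0$, \eqref{large} holds without $\one_{E_r}$, which proves \eqref{tri} and \eqref{ptw}. From now on let $s>0$.

\emph{Step 3. Small jumps.} Define
\[
M_rf(v)=\sum_{j\le2}r^j\sup_{|z|_v\le3r}|\nabla^jf(v+z)|_v ,
\]
where derivatives are measured on vectors with $|\cdot|_v\le1$. We have $z_2\cdot\xi=0$ and $z_1\cdot\xi=|z_1|^2$. So for small jumps $|z|_v\le3|z|\jb y\le3r$. Expand the differences in \eqref{rep1} and \eqref{rep2} to second order. Since $\int|z|^2\one_{|z|\le r}\d\mathfrak b\lesssim|\xi|^{2s}r^{2-2s}$, the remainders contribute $O(r^{-2s}|g|_\infty\nu M_rf)$ and $O(r^{-2s}|g|_\infty\nu M_rh)$ respectively.

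The linear term in \eqref{rep1} has mean zero. In \eqref{rep2}, the mean of $z_1$ is $\bar z=\xi|z|^2/|\xi|^2$, and $|\bar z|_v\lesssim|z|^2(1+\jb y/|\xi|)$. Moreover
\[
r^{-1}|\xi|^{-1}\int|z|^2\one_{|z|\le r}\d\mathfrak b\lesssim r^{-2s}\big(|\xi|^{2s}+\one_{|\xi|\le1}\big),
\]
as one sees by treating $|\xi|\ge r$ and $|\xi|<r$ separately. So the linear term obeys the same bound as the remainder. Together with Step 2, this proves \eqref{ptw} and
\begin{equation}\label{two}
|\langle\Gamma_m(g,f),h\rangle|\lesssim r^{-2s}|g|_\infty\min\big(|M_rf|_\nu|h|_\nu,\ |f|_\nu|M_rh|_\nu\big).
\end{equation}

\emph{Step 4. Summation.} Apply the Euclidean Littlewood--Paley decomposition to each $(\varphi_kf)\circ A_k$ in \eqref{charts}. Multiply the pieces by a fixed cutoff equal to $1$ on $B_1$, transport them back, and sum over $k$. By the local Sobolev inequality and Bernstein's inequality, this gives
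\[
f=\sum_{i\ge0}f_i,\qquad a_i:=2^{si}|M_{2^{-i}}f_i|_\nu,\qquad\sum_ia_i^2\lesssim|f|_D^2 .
\]
Decompose $h$ in the same way, with coefficients $a_j'$. Taking $r=2^{-\min(i,j)}$ in \eqref{two} gives
\[
|\langle\Gamma_m(g,f_i),h_j\rangle|\lesssim|g|_\infty2^{-s|i-j|}a_ia_j' .
\]
Summation proves \eqref{tri}.

\emph{Step 5. The remaining assertions.} By Step 1, the left side of \eqref{carre} equals
\[
C_b\int(|\cdot|^\gamma*\sqrt\mu)f^2\d v-2\langle\Gamma(1,f),f\rangle ,
\]
so \eqref{carre} follows from \eqref{tri}. Similarly,
\[
2\Gamma(\sqrt\mu,1)=C_b|\cdot|^\gamma*\mu-\iint B\big(\sqrt{\mu'_*}-\sqrt{\mu_*}\big)^2\d\sigma\d v_* .
\]
The first term is $O(\jb v^\gamma)=o(\nu)$. For large $|v|$, the collisions with $|v_*|\le1$ and $3\le|z|\le4$ contribute at least a constant times $|v|^\lambda$ to the integral. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
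For $v_*=0$ and $\phi$ supported in $B_2$, we have
\begin{equation}\label{unit}
\Big|\iint b\,\phi(v)\big(\psi(v')-\psi(v)\big)\d\sigma\d v\Big|\lesssim|\phi|_{H^s}|\psi|_{H^s}.
\end{equation}
This is the Maxwellian case of the upper bound in \cite{AMUXY}, and it also follows from the preceding proof. Indeed, we may assume that $\psi$ is supported in $B_3$. The change of variables of Step 1, with $v$ and $v_*$ exchanged, turns the form into
\[
\int\psi(v)\Big\{\int\frac{\phi(v+|v|\tan(\theta/2)e)-\phi(v)}{\cos^3(\theta/2)}\d\mathfrak b+C\phi(v)\Big\}\d v,\qquad e\perp v .
\]
Splitting both expressions at $\theta=r$ gives \eqref{two} with Euclidean norms, and Step 4 gives \eqref{unit}.

Split $B=\sum_\rho B_\rho$ smoothly over all dyadic $\rho>0$, with $B_\rho$ supported in $\rho/2\le|v-v_*|\le2\rho$. For fixed $v_*$ and smooth $m$, consider
\[
\mathcal T_\rho=\iint B_\rho\,f\,(m'_*h'-m_*h)\d\sigma\d v .
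\]
Write $m(v'_*)=m(v_*+v-v')$ as a Fourier integral in $\tau$. Then $\mathcal T_\rho$ is a superposition, with weight $\hat m(\tau)e^{i\tau\cdot v_*}$, of the forms with $m=1$ applied to $e^{i\tau\cdot v}f$ and $e^{-i\tau\cdot v}h$. Modulation costs a factor $\jb\tau^s$ in $H^s$. Translating and rescaling \eqref{unit} therefore gives
\[
|\mathcal T_\rho|\lesssim\rho^\gamma|m|_{H^4}\big(|f|_{L^2}+\rho^s|f|_{H^s}\big)\big(|h|_{L^2}+\rho^s|h|_{H^s}\big).
\]
Hence
\begin{equation}\label{Trho}
|\mathcal T_\rho|\lesssim\rho^\lambda|m|_{H^4}|f|_{H^s}|h|_{H^s}
\end{equation}
if $\rho\ge1$, or if $f$ and $h$ are supported in a ball of radius $C\rho$.

By \eqref{rep2}, $\langle\Gamma(g,f),h\rangle=\sum_\rho\int g_*\mathcal T_\rho\d v_*$ with $m=\sqrt\mu$. If $\rho\le1$ and $v_*\in Q\in\cQ_\rho$, we may replace $f,h$ by $\chi_Qf,\chi_Qh$, because $|v'-v_*|\le|v-v_*|\le2\rho$. This gives the first sum in the lemma.

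For $\rho>1$, decompose $f$ and $m$ by a partition of unity at unit scale. Consider the pieces near $Q'$ and $Q''$ respectively. Since $\theta\le\pi/2$, we have $|v-v_*|\le\sqrt2\,|v-v'_*|$. So in both the gain term and the loss term,
\[
|v_*|,\ |v'|,\ \rho\le R:=C\jb{v_{Q'}}\jb{v_{Q''}} .
\]
Cut $h$ off outside $B_{2R}$ and apply \eqref{Trho}. These pieces contribute at most
\[
CR^{C+N}e^{-|v_{Q''}|^2/8}\,|\chi_{Q'}f|_{H^s}\,|h|_D\int\jb{v_*}^{-N}|g_*|\d v_* .
\]
Summing over $Q''$ and $Q'$ gives the second sum. Finally, for bounded $g$, \eqref{loc} bounds the right side of the lemma by $C|wf|_D|h|_D(1+\sum_{\rho\le1}\rho^{\gamma+3})$. So the inequality extends by density.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg, Entropy dissipation and long-range interactions, Arch. Ration. Mech. Anal. 152 (2000).
\bibitem{AMUXY} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, Regularizing effect and local existence for the non-cutoff Boltzmann equation, Arch. Ration. Mech. Anal. 198 (2010).
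\bibitem{AMSY} R. Alonso, Y. Morimoto, W. Sun, T. Yang, De Giorgi argument for weighted $L^2\cap L^\infty$ solutions to the non-cutoff Boltzmann equation, arXiv:2010.10065.
\bibitem{AN} L. Arkeryd, A. Nouri, The stationary nonlinear Boltzmann equation in a Couette setting with multiple, isolated $L^q$-solutions, J. Stat. Phys. 118 (2005).
\bibitem{BaG} M. S. Baouendi, P. Grisvard, Sur une \'equation d'\'evolution changeant de type, J. Funct. Anal. 2 (1968).
\bibitem{BCN} C. Bardos, R. Caflisch, B. Nicolaenko, The Milne and Kramers problems for the Boltzmann equation of a hard sphere gas, Comm. Pure Appl. Math. 39 (1986).
\bibitem{Beals} R. Beals, Indefinite Sturm--Liouville problems and half-range completeness, J. Differential Equations 56 (1985).
\bibitem{BG} N. Bernhoff, F. Golse, On the boundary layer equations with phase transition in the kinetic theory of gases, Arch. Ration. Mech. Anal. 240 (2021).
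\bibitem{CLY} C.-C. Chen, T.-P. Liu, T. Yang, Existence of boundary layer solutions to the Boltzmann equation, Anal. Appl. 2 (2004).
\bibitem{CCD} H. Chen, J.-L. Chen, R. Duan, Half-space problem on the Boltzmann equation with zero Mach number at infinity, arXiv:2605.12914.
\bibitem{CGS} F. Coron, F. Golse, C. Sulem, A classification of well-posed kinetic layer problems, Comm. Pure Appl. Math. 41 (1988).
\bibitem{Deng} D. Deng, The non-cutoff Boltzmann equation in bounded domains, arXiv:2308.00494.
\bibitem{Golse} F. Golse, Analysis of the boundary layer equation in the kinetic theory of gases, Bull. Inst. Math. Acad. Sin. (N.S.) 3 (2008).
\bibitem{GP} F. Golse, F. Poupaud, Stationary solutions of the linearized Boltzmann equation in a half-space, Math. Methods Appl. Sci. 11 (1989).
\bibitem{GS} P. T. Gressman, R. M. Strain, Global classical solutions of the Boltzmann equation without angular cut-off, J. Amer. Math. Soc. 24 (2011).
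\bibitem{Guo} Y. Guo, Classical solutions to the Boltzmann equation for molecules with an angular cutoff, Arch. Ration. Mech. Anal. 169 (2003).
\bibitem{JLWY} N. Jiang, Y.-L. Luo, Y. Wu, T. Yang, Knudsen boundary layer equations with incoming boundary condition: full range of cutoff collision kernels and Mach numbers of the far field, arXiv:2501.04035.
\bibitem{LLS} Q. Li, J. Lu, W. Sun, A convergent method for linear half-space kinetic equations, arXiv:1408.6630.
\bibitem{Lions} J.-L. Lions, \'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites, Springer, 1961.
\bibitem{LY} T.-P. Liu, S.-H. Yu, Invariant manifolds for steady Boltzmann flows and applications, Arch. Ration. Mech. Anal. 209 (2013).
\bibitem{Mouhot} C. Mouhot, Explicit coercivity estimates for the linearized Boltzmann and Landau operators, Comm. Partial Differential Equations 31 (2006).
\bibitem{OS} Z. Ouyang, L. Silvestre, Conditional $L^\infty$ estimates for the non-cutoff Boltzmann equation in a bounded domain, arXiv:2305.02392.
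\bibitem{SG} R. M. Strain, Y. Guo, Exponential decay for soft potentials near Maxwellian, Arch. Ration. Mech. Anal. 187 (2008).
\bibitem{TH} S. Takata, M. Hattori, Singular behavior of the macroscopic quantity near the boundary for a Lorentz-gas model with the infinite-range potential, arXiv:2106.06532.
\bibitem{UYY} S. Ukai, T. Yang, S.-H. Yu, Nonlinear boundary layers of the Boltzmann equation: I. Existence, Comm. Math. Phys. 236 (2003).
\bibitem{WYY} W. Wang, T. Yang, X. Yang, Existence of boundary layers to the Boltzmann equation with cutoff soft potentials, J. Math. Phys. 48 (2007).
\bibitem{Widman} K.-O. Widman, H\"older continuity of solutions of elliptic systems, Manuscripta Math. 5 (1971).
\bibitem{Yang} X. Yang, The solutions for the boundary layer problem of Boltzmann equation in a half-space, J. Stat. Phys. 143 (2011).
\end{thebibliography}
\end{document}
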